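\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Concentration with arbitrary time and frequency sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E,\Omega\subset\R$ have finite measure. By Nazarov's uncertainty
principle, a function with spectrum in $\Omega$ leaves at least a fraction
$C^{-1}e^{-\kappa|E||\Omega|}$ of its energy outside $E$. Intervals force
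$\kappa\geq\pi$. We prove that one can take $\kappa<3\pi/2$ for all sets.
Hence, when $|E||\Omega|$ is large, no pair of sets concentrates better than
two intervals whose lengths have product $\frac32|E||\Omega|$. For band-pass
spectra and arbitrary $E$ we remove the factor $\frac32$, for every value of
$|E||\Omega|$, and determine the cases of equality. Whether the factor can be
removed for every spectrum remains open.

The first result comes from a bound for the Mahler measure of sparse
polynomials, transferred to the line with weights given by the square root of
the entropy function. The second comes from an identity that writes the
concentration deficit as the integral of a square.
\end{abstract}

\maketitle

\section{The optimal concentration problem for two sets}\label{sec:1}

The Fourier transform is normalized by
\[
\widehat f(\xi)=\int_\R f(x)e^{-2\pi ix\xi}\,dx .
\]
Let $E,\Omega\subset\R$ be measurable, of finite positive measure. Denote by
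$PW(\Omega)$ the space of $f\in L^2(\R)$ such that $\widehat f$ vanishes outside
$\Omega$, by $P_\Omega$ the orthogonal projection onto this space, and by $M_E$
multiplication by $\mathbf 1_E$. We study
\[
\mathfrak C(E,\Omega)=\sup_{0\neq f\in PW(\Omega)}
\frac{\int_E|f|^2}{\int_\R|f|^2}=\|M_EP_\Omega\|^2 .
\]
If both sets are intervals, this number depends only on $A=|E||\Omega|$. It is
then the largest prolate spheroidal eigenvalue \cite{SP}, which we call
$\lambda(A)$. By a theorem of Fuchs \cite{Fuchs},
\begin{equation}\label{eq:fuchs}
1-\lambda(A)=e^{-\pi A+O(\log A)},\qquad A\to\infty .
\end{equation}
The extremal problem behind this paper is whether
\begin{equation}\label{eq:question}
\mathfrak C(E,\Omega)\leq\lambda(|E||\Omega|)
\end{equation}
holds for all pairs of sets. This would be the sharp form of Nazarov's
uncertainty principle \cite{Nazarov}: there are absolute constants $C,\kappa$
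such that
\begin{equation}\label{eq:nazarov}
\int_\R|f|^2\leq Ce^{\kappa|E||\Omega|}
\left(\int_{\R\setminus E}|f|^2+\int_{\R\setminus\Omega}|\widehat f\,|^2\right),
\qquad f\in L^2(\R).
\end{equation}
By \eqref{eq:fuchs}, no $\kappa<\pi$ is admissible in \eqref{eq:nazarov}. Our
first result locates the optimal exponent between $\pi$ and $3\pi/2$. For
$x,y\geq0$, put
\[
S(x,y)=(x+y)\log(x+y)-x\log x-y\log y .
\]

\begin{theorem}[Arbitrary pairs of sets]\label{thm:general}
Let
\[
\kappa_0=8\sqrt{\log2}\int_0^1\sqrt{S(t,1-t)}\,dt
\leq4\sqrt{2\log2}<\frac{3\pi}2 .
\]
For every $\kappa>\kappa_0$ there is $C=C(\kappa)$ such that
\eqref{eq:nazarov} holds for all measurable $E,\Omega\subset\R$ of finite
measure. In particular, there is an absolute constant $A_0$ such that
\begin{equation}\label{eq:three-halves}
\mathfrak C(E,\Omega)\leq\lambda\bigl(\tfrac32|E||\Omega|\bigr)
\qquad\text{whenever }|E||\Omega|\geq A_0 .
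\end{equation}
\end{theorem}

Our second result is \eqref{eq:question} itself for the spectra
$[-b,-a]\cup[a,b]$ of band-pass signals.

\begin{theorem}[Optimal band-pass concentration]\label{thm:bandpass}
Let $\Omega$ be the union of two bounded intervals with disjoint interiors and
the same positive length. Let $E\subset\R$ be measurable, with $0<|E|<\infty$.
Then
\[
\mathfrak C(E,\Omega)\leq\lambda(|E||\Omega|).
\]
Equality holds if and only if both $E$ and $\Omega$ are intervals, up to null
sets.
\end{theorem}

When $\Omega$ is an interval, \eqref{eq:question} is the conjecture of Donoho
and Stark \cite{DS89}. They obtained it for $|E||\Omega|\leq0.8$ in \cite{DS93},
and Abreu and Speckbacher \cite{AS} recently proved it in full. Zelent
\cite{Zelent} then established stability, and Gorbachev and Tikhonov \cite{GT}
extended the underlying theorem on the circle to $L^p$. The arguments of
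\cite{AS,GT} factor an extremal polynomial and move its zeros. These operations
do not preserve a gap in the spectrum, so they give no information about
disconnected $\Omega$.

For general sets, the inequality $\mathfrak C(E,\Omega)<1$ goes back to
Benedicks \cite{Benedicks} and to Amrein and Berthier \cite{AB}. Nazarov derived
\eqref{eq:nazarov} from random periodization and his version of Tur\'an's lemma
for measurable sets. That lemma costs a factor of at least $14$ per frequency,
and Jaming \cite{Jaming}, who extended the method to $\R^d$, notes that the
resulting constants are not expected to be near the optimal ones. We know of no
earlier bound for $\kappa$ that comes close to $\pi$.

The two theorems are proved independently of each other and of \cite{AS}. In
Sections~\ref{sec:2} and~\ref{sec:3} we replace Tur\'an's lemma by a sharp
coefficient inequality, in which a frequency costs less the closer it is, in
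rank, to an end of the spectrum. Using this gain in time and in frequency at
once gives Theorem~\ref{thm:general}. In Sections~\ref{sec:4}--\ref{sec:6} we
build a pointwise identity from the analytic signal of the first prolate
function. Its error terms are analytic in the upper half-plane, and they remain
so after composition with a map that folds $E$ onto an interval. This gives
Theorem~\ref{thm:bandpass}. We do not prove \eqref{eq:question} for general
$\Omega$, nor that the optimal exponent equals $\pi$.

\medskip
\noindent\textbf{Origins of the proofs.}
Periodization was introduced in this problem by Benedicks, and its random
version is Nazarov's; Lemma~\ref{lem:count} sharpens his lattice averaging
lemma. The coefficient inequality is due to Akhtari and Vaaler \cite{AV}, who
refined a result of Dobrowolski and Smyth \cite{DSm}. The folding map of
Section~\ref{sec:5} is a classical generalized Boole transformation, see
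\cite{Letac}, and Lemma~\ref{lem:G} is the Enestr\"om--Kakeya argument. To our
knowledge, the weighted inequality of Proposition~\ref{prop:weighted} and the
identity \eqref{eq:deficit} are new.

\section{A weighted inequality for arbitrary spectra}\label{sec:2}

\subsection{Sparse polynomials on the circle}

For a periodic function $P$, let $\mathfrak M(P)$ be its Mahler measure, that is,
the exponential of the mean of $\log|P|$ over a period. We use
\cite[Corollary 1.1]{AV} in the following form.

\begin{theorem}[Akhtari--Vaaler]\label{thm:AV}
Let $k_{-m}<\dots<k_0<\dots<k_n$ be integers and let
$P(x)=\sum_{j=-m}^nc_je^{2\pi ik_jx}$. Then
\[
|c_0|\leq\binom{m+n}{m}\mathfrak M(P).
\]
\end{theorem}

Recall that $\binom{m+n}m\leq e^{S(m,n)}$. The function $S$ is continuous,
concave, homogeneous of degree one, and nondecreasing in each variable.

\subsection{Counting the points of a random progression}

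\begin{lemma}\label{lem:count}
Let $0<\gamma<1$, $K=\lceil\gamma^{-2}\rceil$ and $u_0>0$. Let $u$ be random,
with law $du/(\gamma u)$ on $[u_0,e^\gamma u_0]$. For every Borel set
$B\subset(0,\infty)$,
\[
\EE\,\#\{k\geq1:ku\in B\}\leq K+(1+\gamma)\frac{|B|}{u_0}.
\]
\end{lemma}

\begin{proof}
The indices $k\leq K$ contribute at most $K$. The others contribute
\[
\frac1\gamma\int_B\#\Bigl\{k>K:\frac{e^{-\gamma}y}{u_0}\leq k\leq\frac y{u_0}\Bigr\}
\frac{dy}y .
\]
The cardinality in the integrand is zero unless $y>Ku_0$. In that case it is at
most
\[
\frac{\gamma y}{u_0}+1\leq\Bigl(\gamma+\frac1K\Bigr)\frac y{u_0}
\leq\gamma(1+\gamma)\frac y{u_0}.\qedhere
\]
\end{proof}

\subsection{The entropy weights}

Fix $\delta>0$ and set
\[
h(t)=\sqrt{S(t,1-t)+\delta},\qquad \overline h=\int_0^1h(t)\,dt .
\]
For a set $B\subset\R$ of finite positive measure, define
\[
t_B(x)=\frac{|B\cap(-\infty,x)|}{|B|},\qquad
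h_B(x)=\mathbf 1_B(x)\,h(t_B(x)).
\]
The map $t_B$ sends normalized Lebesgue measure on $B$ to Lebesgue measure on
$[0,1]$, and $h(1-t)=h(t)$. Hence
\begin{equation}\label{eq:hB}
\int_\R h_B=\overline h\,|B|,\qquad h_{-B}(-x)=h_B(x).
\end{equation}

\begin{proposition}\label{prop:weighted}
Let $a>4\overline h$. There is $A_1=A_1(a,\delta)$ such that, whenever
$A=|E||\Omega|\geq A_1$,
\begin{equation}\label{eq:weighted}
\bigl\|e^{-aAh_\Omega}\,\widehat g\,\bigr\|_2
\leq\frac12\bigl\|e^{-aAh_E}g\bigr\|_2
\qquad\text{for all }g\in PW(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Put $b=(a\overline h)^{1/2}$. Since $2b<a$, we can choose $\gamma\in(0,1)$ with
$a':=2e^\gamma b<a$. Below, $C$ denotes constants depending only on
$a,\delta,\gamma$. We take $E$, $\Omega$ and $\widehat g$ to be Borel, with
$\widehat g=0$ everywhere outside $\Omega$, and write $U=aAh_E$.

\smallskip
\textit{Step 1: periodization.}
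For $u>0$ and $\xi\in\R$, let
\[
n(\xi,u)=\#\bigl(\Omega\cap(\xi+u\Z)\bigr),\qquad
n_\pm(\xi,u)=\#\{k\geq1:\xi\pm ku\in\Omega\}.
\]
For each $u$, the number $n$ is finite for almost every $\xi$. By
Lemma~\ref{lem:count}, for each $\xi$ it is finite for almost every $u$. We
disregard the exceptional pairs. Define the $1/u$-periodic functions
\[
P_{\xi,u}(x)=\sum_{k\in\Z}\widehat g(\xi+ku)e^{2\pi ikux},\qquad
W_u(x)=\exp\Bigl(\sum_{j\in\Z}U(x+j/u)\Bigr),
\]
and put
\[
R(\xi,u)=u\int_0^{1/u}|P_{\xi,u}(x)|^2\,W_u(x)^{-2}\,dx .
\]
For every bounded measurable $1/u$-periodic function $m$,
\[
\int_0^uu\int_0^{1/u}|P_{\xi,u}(x)|^2m(x)\,dx\,d\xi=\int_\R|g|^2m .
\]
Indeed, both sides integrate $m$ against an integrable function on
$\R/u^{-1}\Z$, and they agree for $m(x)=e^{2\pi i\ell ux}$, $\ell\in\Z$, by
Plancherel's theorem. Now $R$ and $n$ are $u$-periodic in $\xi$, and
$W_u\geq e^U$. Therefore
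\begin{equation}\label{eq:R}
\int_\Omega\frac{R(\xi,u)}{n(\xi,u)}\,d\xi\leq\int_0^uR(\xi,u)\,d\xi
=\int_\R|g|^2W_u^{-2}\leq\|e^{-U}g\|_2^2 .
\end{equation}

By \eqref{eq:hB}, $\log\mathfrak M(W_u)=u\int U=ub^2A|E|$. By Jensen's
inequality, $\mathfrak M(P_{\xi,u}/W_u)^2\leq R(\xi,u)$. The Mahler measure is
multiplicative, so Theorem~\ref{thm:AV} gives, when $\widehat g(\xi)\neq0$,
\begin{equation}\label{eq:pointwise}
\log|\widehat g(\xi)|^2\leq2S(n_-,n_+)+2ub^2A|E|+\log n+\log\frac Rn .
\end{equation}

\smallskip
\textit{Step 2: a period adapted to each frequency.}
Fix $\xi\in\Omega$, let $t=t_\Omega(\xi)$, and choose $u$ at random as in
Lemma~\ref{lem:count}, with
\[
u_0=\frac{h(t)}{b|E|}.
\]
Then
\begin{equation}\label{eq:cost1}
ub^2A|E|\leq e^\gamma bAh(t).
\end{equation}
Set $N=(1+\gamma)|\Omega|/u_0=(1+\gamma)bA/h(t)$. The lemma yields
\[
\EE n_-\leq K+Nt,\qquad \EE n_+\leq K+N(1-t).
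\]
Since $h$ is bounded above and away from zero, $N$ is comparable to $A$,
uniformly in $t$. The properties of $S$ show that, for large $A$ and all $t$,
\begin{equation}\label{eq:cost2}
\EE S(n_-,n_+)\leq N\,S\Bigl(t+\frac KN,1-t+\frac KN\Bigr)
\leq Nh(t)^2\leq e^\gamma bAh(t).
\end{equation}
Also $\EE n\leq CA$. Average \eqref{eq:pointwise} over $u$, and apply Jensen's
inequality to its last two terms. With \eqref{eq:cost1} and \eqref{eq:cost2},
this gives
\begin{equation}\label{eq:averaged}
|\widehat g(\xi)|^2\leq CA\,e^{2a'Ah_\Omega(\xi)}
\int_{u_1}^{u_2}\frac{R(\xi,u)}{n(\xi,u)}\,\frac{du}u ,
\end{equation}
where $u_1=\min h/(b|E|)$ and $u_2=e^\gamma\max h/(b|E|)$. These limits do not
depend on $\xi$, and $u_2/u_1\leq C$.

\smallskip
\textit{Step 3: integration.}
Multiply \eqref{eq:averaged} by $e^{-2aAh_\Omega(\xi)}$ and integrate over
$\Omega$. Since $h\geq\sqrt\delta$, \eqref{eq:R} gives
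\[
\bigl\|e^{-aAh_\Omega}\widehat g\,\bigr\|_2^2
\leq CA\,e^{-2(a-a')A\sqrt\delta}\,\|e^{-U}g\|_2^2 .
\]
The factor on the right is at most $1/4$ for large $A$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:3}

\textit{Step 1.}
Let $\kappa>\kappa_0$. As $\delta\to0$, we have
$8\overline h\sqrt{\log2+\delta}\to\kappa_0$. We can therefore choose $\delta>0$
and $a>4\overline h$ such that
\[
2a\max h=2a\sqrt{\log2+\delta}\leq\kappa .
\]
Suppose first that $A=|E||\Omega|\geq A_1$. Given $f\in L^2(\R)$, put
\[
g=P_\Omega f,\qquad k=M_Ef,\qquad
\varepsilon=\|f-g\|_2+\|f-k\|_2 ,
\]
so that $\|g-k\|_2\leq\varepsilon$. Let
\[
X=\bigl\|e^{-aAh_\Omega}\widehat g\,\bigr\|_2,\qquad
Y=\bigl\|e^{-aAh_E}k\bigr\|_2 .
\]
Both weights are at most $1$, so Proposition~\ref{prop:weighted} gives
$X\leq\frac12(Y+\varepsilon)$. Next apply the proposition to
$\widehat k\in PW(-E)$, with $\Omega$ as the time set. By \eqref{eq:hB},
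\[
Y\leq\frac12\bigl\|e^{-aAh_\Omega}\widehat k\,\bigr\|_2\leq\frac12(X+\varepsilon).
\]
Together, the two inequalities imply $Y\leq\varepsilon$. Hence
\[
\|f\|_2\leq\varepsilon+\|k\|_2\leq\varepsilon+e^{\kappa A/2}Y
\leq2e^{\kappa A/2}\varepsilon ,
\]
which is \eqref{eq:nazarov} with $C=8$. If $A<A_1$, enlarge the sets until the
product of their measures is $A_1$. Thus \eqref{eq:nazarov} always holds with
$C=8e^{\kappa A_1}$.

\smallskip
\textit{Step 2.}
We have $\int_0^1S(t,1-t)\,dt=\frac12$. By the Cauchy--Schwarz inequality,
\[
\kappa_0\leq4\sqrt{2\log2}<4.71<\frac{3\pi}2 .
\]
Applying \eqref{eq:nazarov} with $\kappa=4.71$ to $f\in PW(\Omega)$, we obtain
$1-\mathfrak C(E,\Omega)\geq C^{-1}e^{-4.71A}$. By \eqref{eq:fuchs}, this
exceeds $1-\lambda(3A/2)$ for large $A$. This proves \eqref{eq:three-halves}.
\qed

\section{The analytic signal of the first prolate function}\label{sec:4}

From now on, we say that $f$ has \emph{frequencies in} $[\alpha,\beta]$ if
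$f(x)=\int_\alpha^\beta F(\xi)e^{ix\xi}\,d\xi$ with $F\in L^2$; that is, if
$f\in PW([\alpha/2\pi,\beta/2\pi])$. We write $H^p$ for the Hardy spaces of the
upper half-plane $\C_+$. Fix $c>0$ and put
\[
I=(-c,c),\qquad\lambda=\lambda(2c/\pi)\in(0,1),\qquad w=\lambda-\mathbf 1_I .
\]

\subsection{Classical facts}

We need the following properties of the first prolate function $\psi$, see
\cite{SP}. It is even, real on $\R$, positive on $[-c,c]$, and has frequencies in
$[-1,1]$. The projection of $\mathbf 1_I\psi$ onto these frequencies is
$\lambda\psi$. For some $\mu>0$,
\begin{equation}\label{eq:selfdual}
\psi(z)=\int_{-1}^1v(\xi)e^{iz\xi}\,d\xi,\qquad\text{where }
v(\xi)=\mu\,\psi(c\xi),\quad\xi\in\R .
\end{equation}
Finally, $\mathcal L\psi=0$ for some $\chi\in\R$, where
\[
\mathcal LF=\bigl((c^2-z^2)F'\bigr)'+(\chi-z^2)F .
\]

Integrating this equation over $I$ gives $0<\chi<c^2$. The function
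$(c^2-x^2)\psi'(x)$ vanishes at $0$ and at $c$, and its derivative
$(x^2-\chi)\psi(x)$ is first negative and then positive. Hence $\psi'<0$ on
$(0,c)$. Consequently
\begin{equation}\label{eq:v}
v'(0)=0,\qquad v'<0\ \text{ on }(0,1),\qquad v(0)>v(1)>0 .
\end{equation}

\subsection{Two analytic functions}

Define the entire functions
\[
G(z)=\int_0^1v(\xi)e^{iz\xi}\,d\xi,\qquad G^*(z)=G(-z).
\]
On the real line, $G^*=\overline G$ and $\psi=2\Re G$.

\begin{lemma}\label{lem:G}
In the closed upper half-plane, $|G(z)|\asymp(1+|z|)^{-1}$ and
$e^{iz}G^*(z)/G(z)$ is bounded. Moreover, $\Im G(x)>0$ for $x>0$, and
\begin{equation}\label{eq:ratio}
\frac{G(z)}{G^*(z)}=e^{iz}\Bigl(\frac{v(0)}{v(1)}+o(1)\Bigr)
\qquad\text{uniformly as }\Im z\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:v}, $d\nu=-v'(\xi)\,d\xi+v(1)\delta_1$ is a positive measure on
$(0,1]$ of mass $v(0)$. Integration by parts gives
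\begin{equation}\label{eq:G}
-izG(z)=\int(1-e^{iz\xi})\,d\nu(\xi).
\end{equation}
If $\Im z\geq0$ and $z\neq0$, the real part of the right side is positive. For
real $z=x$, this real part is $x\Im G(x)$. By the Riemann--Lebesgue lemma it is
at least $v(0)-v(1)-o(1)$ as $|z|\to\infty$. Since $G(0)>0$, the estimate for
$|G|$ follows. Replacing $z$ by $-z$ in \eqref{eq:G}, we get
\[
-ize^{iz}G^*(z)=\int(e^{iz(1-\xi)}-e^{iz})\,d\nu(\xi).
\]
This is bounded for $\Im z\geq0$, and tends to $v(1)$ as $\Im z\to\infty$, while
\eqref{eq:G} tends to $v(0)$. The remaining assertions follow.
\end{proof}

By \eqref{eq:selfdual}, the function
$\xi\mapsto\frac1{2\pi}\int_I\psi(x)e^{-ix\xi}\,dx$ is a constant multiple of $v$
on the whole line. It equals $\lambda v$ on $[-1,1]$, hence everywhere. For
$z\in\C_+$ we may therefore define
\begin{equation}\label{eq:eta}
\eta(z)=-\lambda\int_1^\infty v(\xi)e^{iz\xi}\,d\xi
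=\lambda G(z)-\frac1{2\pi i}\int_I\frac{\psi(t)}{t-z}\,dt .
\end{equation}
The first expression shows that $e^{-iz}\eta\in H^2$. The second shows that
$\eta$ continues analytically across $\R\setminus\{\pm c\}$, that
$\eta(x)=O(1/|x|)$ at infinity, and that
\begin{equation}\label{eq:Re-eta}
2\Re\eta=w\psi\qquad\text{on }\R\setminus\{\pm c\}.
\end{equation}

\subsection{An algebraic identity}

Put
\[
q=\frac\eta G,\qquad\theta=\frac{G^*}G,\qquad k=q(1-\theta),
\]
and, on $\R\setminus\{\pm c\}$,
\[
\rho=w-2\Re q .
\]
On the real line $|\theta|=1$. By \eqref{eq:Re-eta},
$w(1+\theta)=(\eta+\overline\eta)/G=q+\theta\overline q$. Hence
\begin{equation}\label{eq:k}
w+\rho\theta=k .
\end{equation}
Expanding the squares, we obtain, for all $\zeta_1,\zeta_2\in\C$,
\begin{equation}\label{eq:square}
w|\zeta_1+\zeta_2|^2=\rho\,|\zeta_1-\theta\zeta_2|^2
+2\Re\Bigl(q\bigl(|\zeta_1|^2+|\zeta_2|^2\bigr)+k\,\overline{\zeta_1}\zeta_2\Bigr).
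\end{equation}

\subsection{The sign of the weight}

\begin{proposition}\label{prop:rho}
We have $\rho\geq1-\lambda$ on $I$, and $\rho(x)>0$ for $|x|>c$.
\end{proposition}

\begin{proof}
\textit{Outside the interval.}
The function
\[
\Phi=kG^2-\lambda G^2=\eta(G-G^*)-\lambda G^2
\]
belongs to $H^2$, because $e^{-iz}\eta\in H^2$ and $e^{iz}(G-G^*)\in H^\infty$.
By \eqref{eq:k}, its boundary values are $\rho|G|^2-\mathbf 1_IG^2$. Thus
$\Im\Phi=-\mathbf 1_I\psi\Im G$ on $\R$, and
\[
\Phi(z)=-\frac1\pi\int_I\frac{\psi(t)\Im G(t)}{t-z}\,dt .
\]
The numerator is odd, and positive on $(0,c)$. For $|x|>c$ we conclude that
\[
\rho(x)|G(x)|^2=\frac2\pi\int_0^c\frac{t\,\psi(t)\Im G(t)}{x^2-t^2}\,dt>0 .
\]

\textit{Inside the interval.}
Let $\mathcal M=\partial_\xi(1-\xi^2)\partial_\xi+\chi-c^2\xi^2$. Then
$\mathcal Mv=0$, and $\mathcal Le^{iz\xi}=\mathcal Me^{iz\xi}$. Two integrations
by parts give
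\[
\mathcal L\int_\alpha^\beta v(\xi)e^{iz\xi}\,d\xi
=\Bigl[(1-\xi^2)\bigl(izv(\xi)-v'(\xi)\bigr)e^{iz\xi}\Bigr]_\alpha^\beta .
\]
The function $v$ and its derivatives are bounded on $\R$, so for $z\in\C_+$ we
may take $\beta=\infty$. It follows that $\mathcal L\eta=0$ and
$\mathcal LG=-iv(0)z$. Hence
\[
Y=\eta+(1-\lambda)G\qquad\text{satisfies}\qquad
\mathcal LY=-i\tau z,\quad\tau=(1-\lambda)v(0)>0 .
\]
By \eqref{eq:Re-eta}, $Y(x)=ir(x)$ on $I$, with $r$ real. On the other hand,
$p(s)=Y(is)$ is real for $s>0$ and tends to zero as $s\to\infty$. Since $Y$ is
analytic at the origin,
\[
r(0)=p(0)=0,\qquad r'(0)=-p'(0).
\]
On the imaginary axis, the equation for $Y$ reads
\[
-\bigl((c^2+s^2)p'\bigr)'+(\chi+s^2)p=\tau s .
\]
As $\chi>0$, this excludes a negative minimum of $p$. Thus $p\geq0$, and
$r'(0)\leq0$.

On $I$ we have $\mathcal Lr=-\tau x$. The Wronskian
$V=(c^2-x^2)(\psi r'-\psi'r)$ therefore satisfies $V(0)\leq0$ and
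$V'=-\tau x\psi\leq0$ on $[0,c)$. So $r/\psi$ is nonincreasing there, and
$r\leq0$. For $0\leq x<c$, Lemma~\ref{lem:G} now gives
\[
\rho=(1-\lambda)-2\Re\frac YG=(1-\lambda)-\frac{2r\Im G}{|G|^2}\geq1-\lambda .
\]
Finally, $\rho$ is even, because $q(-x)=\overline{q(x)}$.
\end{proof}

\section{Folding a set onto an interval}\label{sec:5}

\begin{lemma}\label{lem:fold}
Let $E\subset\R$ be measurable with $|E|=2c$. There are $\alpha\in\R$ and a
positive singular measure $\sigma$, possibly zero, such that
\begin{equation}\label{eq:phi}
\varphi(z)=z+\alpha+\int_\R\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)d\sigma(t),
\qquad z\in\C_+,
\end{equation}
has the following properties. Its boundary values are real almost everywhere,
they preserve Lebesgue measure, and $\varphi^{-1}(I)=E$ up to a null set.
\end{lemma}

\begin{proof}
Set
\[
J(z)=\int_E\frac{dt}{t-z},\qquad
\varphi(z)=c\,\frac{1+e^{J(z)}}{1-e^{J(z)}} .
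\]
Since $0<\Im J<\pi$, the function $\varphi$ maps $\C_+$ into itself. Almost
everywhere on $\R$, $J$ has a finite nonzero boundary value with imaginary part
$\pi\mathbf 1_E$. So $e^J$ is negative on $E$, and positive and different from $1$
outside $E$. Thus $\varphi$ is real almost everywhere, and lies in $I$ exactly on
$E$. By dominated convergence, $iyJ(iy)\to-2c$, whence $\varphi(iy)/(iy)\to1$ as
$y\to\infty$. The Herglotz representation now gives \eqref{eq:phi}, and $\sigma$
is singular because the boundary values are real.

Let $\omega(z,\cdot)$ denote harmonic measure in $\C_+$, and let $B$ be a bounded
interval. The bounded harmonic functions $\omega(\varphi(z),B)$ and
$\omega(z,\varphi^{-1}(B))$ have the same boundary values almost everywhere, so
they coincide. Take $z=iy$, multiply by $\pi y$, and let $y\to\infty$. This yields
$|B|=|\varphi^{-1}(B)|$.
\end{proof}

\begin{lemma}\label{lem:null}
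Let $\varphi$ be as in Lemma~\ref{lem:fold}, and let $Q$ be either $e^{-iz}q$ or
$k$. For every $F\in H^1\cap H^\infty$, the function $(Q\circ\varphi)F$ is
integrable on $\R$ and has integral zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:G} and \eqref{eq:eta}, $e^{-iz}q\in(z+i)H^2$. The function $k$
is its product with $e^{iz}(1-\theta)\in H^\infty$. In both cases $|Q|^2$ has a
harmonic majorant in $\C_+$. Hence so does $|Q\circ\varphi|^2$, and
$(Q\circ\varphi)F$ belongs to the Smirnov class.

On $\R$, the function $Q$ is locally square integrable and bounded near infinity,
so it lies in $L^1+L^\infty$. It is continuous up to $\R\setminus\{\pm c\}$, so the
boundary values of $Q\circ\varphi$ are $Q(\varphi(x))$. They also lie in
$L^1+L^\infty$, because $\varphi$ preserves measure. Thus $(Q\circ\varphi)F$ is
integrable on $\R$. By Smirnov's theorem it belongs to $H^1$, and its integral
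vanishes.
\end{proof}

\section{Proof of Theorem \ref{thm:bandpass}}\label{sec:6}

\textit{Step 1.}
After a dilation, each band has length $1/2\pi$. Every $f\in PW(\Omega)$ is then
a sum $f=f_1+f_2$, where $f_j$ has frequencies in $[\alpha_j,\alpha_j+1]$ and
$\alpha_2\geq\alpha_1+1$. Write $|E|=2c$, so that
$\lambda(|E||\Omega|)=\lambda$. Let $\varphi$ be the map of
Lemma~\ref{lem:fold}. Then $w\circ\varphi=\lambda-\mathbf 1_E$ almost everywhere.

\smallskip
\textit{Step 2.}
The functions $|f_j|^2$ are bounded and integrable, with frequencies in
$[-1,1]$. Thus $e^{ix}|f_j|^2$ is the boundary function of an element of
$H^1\cap H^\infty$. By \eqref{eq:phi}, $\Im\varphi(z)\geq\Im z$, so the same is
true of $e^{i\varphi}|f_j|^2$. It is also true of $\overline{f_1}f_2$, whose
frequencies are nonnegative. Lemma~\ref{lem:null} gives
\[
\int_\R(q\circ\varphi)|f_j|^2=0\quad(j=1,2),\qquad
\int_\R(k\circ\varphi)\,\overline{f_1}f_2=0 .
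\]
Evaluate \eqref{eq:square} at $\varphi(x)$, with $\zeta_j=f_j(x)$, and integrate.
We arrive at
\begin{equation}\label{eq:deficit}
\lambda\int_\R|f|^2-\int_E|f|^2
=\int_\R\rho(\varphi(x))\,\bigl|f_1(x)-\theta(\varphi(x))f_2(x)\bigr|^2\,dx .
\end{equation}
By Proposition~\ref{prop:rho}, the right side is nonnegative. This proves
$\mathfrak C(E,\Omega)\leq\lambda$.

\smallskip
\textit{Step 3.}
Two intervals give equality by definition. Conversely, suppose that
$\mathfrak C(E,\Omega)=\lambda$. The operator $M_EP_\Omega$ is Hilbert--Schmidt,
so there is $0\neq f\in PW(\Omega)$ with $P_\Omega M_Ef=\lambda f$. Since
$\rho\circ\varphi>0$ almost everywhere, \eqref{eq:deficit} gives $|f_1|=|f_2|$ on
$\R$, and
\begin{equation}\label{eq:equality}
f_1\cdot(G\circ\varphi)=f_2\cdot(G^*\circ\varphi).
\end{equation}
Both sides of \eqref{eq:equality} are quotients of bounded analytic functions,
so the equality persists in $\C_+$. The function $m=f_2/f_1$ is meromorphic in
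$\C$ and is not identically zero. By \eqref{eq:ratio},
\begin{equation}\label{eq:m}
|m(z)|\asymp e^{-\Im\varphi(z)}\qquad\text{when }\Im\varphi(z)\text{ is large}.
\end{equation}

Assume that $\sigma\neq0$. As $\sigma$ is singular,
$\Im\varphi(x+iy)\to\infty$ as $y\downarrow0$ for $\sigma$-almost every $x$. By
\eqref{eq:m}, such points are zeros of $m$. They form a countable set, so
$\sigma$ has an atom $x_0$. But then $\Im\varphi(x_0+iy)\geq\sigma(\{x_0\})/y$,
and $m$ vanishes to infinite order at $x_0$, which is impossible. Hence
$\varphi(z)=z+\alpha$, and $E$ is an interval.

\smallskip
\textit{Step 4.}
On $\Omega$, the function $\lambda\widehat f$ now agrees with the nonzero entire
function $\widehat{M_Ef}$. It vanishes to at most finite order at the left
endpoint of each band. Therefore
\[
\log|f_j(iy)|=-\alpha_jy+O(\log y),\qquad y\to\infty .
\]
By \eqref{eq:m}, $|m(iy)|\asymp e^{-y}$. Hence $\alpha_2-\alpha_1=1$: the bands
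are adjacent, and $\Omega$ is an interval up to a null set.
\qed

\begin{remark}
The shape of the bands enters \eqref{eq:deficit} only through the fact that
$|f_1|^2$ and $|f_2|^2$ have frequencies in $[-1,1]$. If a general $\Omega$ is cut
into two halves of equal measure, the cross term still vanishes, but the terms
$\int(q\circ\varphi)|f_j|^2$ need not. This is what keeps the argument from
proving \eqref{eq:question} for all sets.
\end{remark}

\end{document}
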